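\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\euler}{{\mathcal E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Oriented classes of Dynkin quiver orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We decide which orbit closures of a Dynkin quiver have a fundamental
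  class in equivariant Chow--Witt theory or, over the real numbers, in
  twisted integral cohomology.  For even dimension vectors we compute
  all of these classes.  The Witt part, or the rational part, is zero
  unless the representation is a double $N\oplus N$, and then it is
  the quiver polynomial of $N$ evaluated on Pontryagin classes.  We
  also find all characteristic classes supported on a closed union of
  such orbits, characterize the Gorenstein orbit closures of types $A$
  and $D$, and prove an existence theorem for real subrepresentations
  of arbitrary quivers.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver with vertex set $Q_0$ and arrow set $Q_1$, whose
underlying graph is a Dynkin diagram of type $A$, $D$, or $E$.  We
work over a perfect field $k$ of characteristic different from $2$.
Given positive integers $e=(e_i)_{i\in Q_0}$, we put $E_i=k^{e_i}$.
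The group $G=\prod_i \GL(E_i)$ acts by change of bases on
\[ V=\bigoplus_{a\in Q_1}\Hom(E_{t(a)},E_{h(a)}) \,, \]
where the arrow $a$ goes from $t(a)$ to $h(a)$.  There are finitely
many orbits.  We write $Z_M$ for the closure of the orbit of a
representation $M\in V$.  The equivariant Chow class of $Z_M$ is the
{\em quiver polynomial\/} $Q_M$.  It does not depend on $k$, and it
expresses the class of the corresponding degeneracy locus of a quiver
of vector bundles in terms of Chern classes.  Many formulas for it are
known \cite{BF,FR-quiver,BR,Buch,Rim}.

For real vector bundles, $Q_M$ gives the class of the degeneracy locus
only modulo $2$ \cite{BH}.  Signed counts require an integral class,
and counts with values in quadratic forms over $k$ require a
Chow--Witt class.  Neither exists unless $Z_M$ can be oriented.  In
this paper we determine when this is possible, and we compute the
resulting classes when all the ranks $e_i$ are even.

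For a single map of real bundles, the integral classes were found by
Ronga and And\^o \cite{Ronga,Ando}; see also \cite{FR-integer}.  The
earlier work closest to ours is that of Feh\'er and Matszangosz
\cite{FM}.  Using circle actions, they showed that doubled real
Schubert varieties, and doubled real loci of an equioriented quiver of
type $A$, have the same rational classes as their complex halves, with
Pontryagin classes in place of Chern classes.  Our results cover every
Dynkin quiver with any orientation, all orbits and not only the
doubled ones, and Chow--Witt classes as well as real classes.

The orientability criterion, Theorem~\ref{T:orient}, holds for all
dimension vectors.  It asks that the function
$X\mapsto\dim\Ext(M,X)-\dim\Ext(X,M)$ agree modulo $2$ with a linear
function of the dimension vector of $X$, on an explicit set of
indecomposable representations.  In types $A$ and $D$, the same
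condition over $\Z$ says that $Z_M$ is Gorenstein.  (In type $A$, a
Gorenstein criterion can also be obtained from the one for Schubert
varieties \cite{WY,KR}.)  The classes are given in
Theorem~\ref{T:main}.  When some $e_i$ is odd we decide whether the
class exists, but we do not compute it; see Remark~\ref{R:odd}.

To compute the classes we use the interpolation method of Feh\'er and
Rim\'anyi \cite{FR-quiver}, which identifies a class by its
restrictions to stabilizer groups.  This method does not apply to the
real orbits directly, because their Euler classes are often torsion.
We restrict to the doubled orbits only.  The equations obtained in this
way turn out to be the interpolation equations for complex
representations of dimension vector $e/2$, and there are enough of them
to determine the class of every orbit closure in $V$.

Section~\ref{S:formula} states the results and proves the
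orientability criterion.  Section~\ref{S:proof} proves the formula for
the classes and describes the classes with given support.  In
Section~\ref{S:wild} we apply the same Euler class computation to real
representations of arbitrary quivers.

\section{The doubling formula}
\label{S:formula}

\subsection{Orbits}

We recall some standard facts.  Each indecomposable representation $X$
of $Q$ satisfies $\Hom(X,X)=k$ and $\Ext(X,X)=0$, where
$\Ext=\Ext^1$.  The list of indecomposables, and the dimensions of the
$\Hom$ and $\Ext$ spaces between them, are the same over all fields.
The number $\dim\Hom(M,M')-\dim\Ext(M,M')$ depends only on the
dimension vectors of $M$ and $M'$.

Write $M=\bigoplus_X X\otimes U_X$, where the $U_X$ are multiplicity
spaces.  The stabilizer $\Aut(M)$ is an extension of
$\prod_X\GL(U_X)$ by a unipotent group.  The normal space to the orbit
at $M$ is
\begin{equation}\label{E:normal}
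  \Ext(M,M)=\bigoplus_{X,Y}\Ext(X,Y)\otimes\Hom(U_X,U_Y) \,.
\end{equation}
We denote its dimension by $d(M)$.  Thus $d(N\oplus N)=4d(N)$.  For an
indecomposable representation $X$ we set
\[ \varepsilon_M(X)=\dim\Ext(M,X)-\dim\Ext(X,M) \,. \]
Let $\Sigma(M)$ be the set of indecomposables that occur as summands
of some $M'\in Z_M$ with $d(M')\leq d(M)+1$.  This set can be read off
from the dimensions of $\Hom$ spaces, since these determine the closure
order \cite{Bongartz}.

Zwara has proved that $Z_M$ is smooth along every orbit of codimension
one in $Z_M$ \cite{Zwara}.  The singular locus of $Z_M$ therefore has
codimension at least two.  We let $Z_M^\circ$ denote the smooth locus,
and $\cN$ its normal bundle in $V$.

\subsection{Two cohomology theories}\label{S:theories}

For a smooth variety $B$ with a line bundle $L$, the notation
$H^i(B;L)$ will stand for either of the following groups.
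\begin{itemize}
\item The Witt cohomology $H^i(B,\mathbf W(L))$.  In this case
  $\Lambda$ is the Witt ring $W(k)$, and a {\em sign\/} is an element
  $\langle c\rangle\in\Lambda$ with $c\in k^\times$.
\item For $k=\R$, the singular cohomology of $B(\R)$ with coefficients
  in $\Lambda=\Z[\frac12]$, twisted by the orientation local system of
  $L$.  In this case a sign is $\pm1$.
\end{itemize}
We omit $L$ when it is trivial.  Equivariant groups are defined with
finite-dimensional approximations of classifying spaces.  Our proofs
use only the properties below, so they are valid in both theories.
The properties are classical in topology.  For Witt cohomology, the
first two can be found in \cite{Fasel,Fasel2}, and the third in
\cite{Ana,Levine,Wendt}, with the K\"unneth formula of \cite{HMW}.

\smallskip\noindent{\bf(H1)}
There are products and pullbacks, and pullback to the total space of a
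vector bundle is bijective.  We have $H^i(B;L\otimes K^2)\cong
H^i(B;L)$.  Removing a closed subset of codimension at least $i+2$
does not change $H^i$.

\smallskip\noindent{\bf(H2)}
A bundle $F$ of rank $r$ has an Euler class $e(F)\in H^r(B;\det F)$.
It is multiplicative in direct sums, and it is zero if $F$ has a
nowhere vanishing section.  A projective morphism $\pi:B'\to B$ of
codimension $c$ has a pushforward
$H^i(B';\pi^*L\otimes\omega_{B'/B})\to H^{i+c}(B;L)$, which commutes
with restriction to open subsets of $B$.  If $\pi$ is a closed
embedding, then $\pi^*\pi_*$ is multiplication by the Euler class of
the normal bundle, up to sign.

\smallskip\noindent{\bf(H3)}
We have $H^*(B\SL_2^r)=\Lambda[b_1,\dots,b_r]$, where $b_p$ is the
Euler class of the $p$th standard representation $F_p$ and has degree
$2$.  Suppose that $e_i=2n_i$ for all $i$.  Let
$T=\prod_i\SL_2^{n_i}\subset G$ be the block diagonal subgroup, with
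Euler classes $x^i_1,\dots,x^i_{n_i}$.  Let $R$ be the ring of
polynomials over $\Lambda$ in variables $y^i_1,\dots,y^i_{n_i}$,
$i\in Q_0$, that are symmetric in each set $y^i$.  For
$\chi\in\Z^{Q_0}$ set
\[ L_\chi=\bigotimes_i(\det E_i)^{\chi_i} \qquad\text{and}\qquad
   e_\chi=\prod_{i:\ \chi_i\text{ odd}}x^i_1\cdots x^i_{n_i} \,. \]
Then restriction to $T$ is injective on $H^*(BG;L_\chi)$, and its
image consists of the polynomials $e_\chi\,f(x^2)$ with $f\in R$.
Here $f(x^2)$ is obtained by substituting $(x^i_j)^2$ for $y^i_j$.
\smallskip

We identify $H^*_G(V;L_\chi)=H^*(BG;L_\chi)$ with this image.  The
total Pontryagin class of $E_i$ is $p(E_i)=\prod_j(1+(x^i_j)^2)$, so
the passage from $f$ to $f(x^2)$ replaces Chern classes with
Pontryagin classes.

\subsection{Orientations}

The dimension vector $e$ is arbitrary in this subsection, and $L_\chi$
is defined as above.  A {\em $\chi$-orientation\/} of $Z_M$ is a
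$G$-equivariant line bundle $K$ on $Z_M^\circ$ together with an
equivariant isomorphism $\det\cN\cong L_\chi\otimes K^2$.  Given such
an orientation, we can push the class $1$ forward from $Z_M^\circ$ to
the complement in $V$ of the singular locus of $Z_M$.  By (H1) this
defines the {\em fundamental class}
\[ [Z_M]\in H^{d(M)}_G(V;L_\chi) \,. \]
The same construction gives a Chow--Witt class and, when $k=\R$, a
twisted integral class.  For a representation $X$ we write
$\chi(X)=\sum_i\chi_i\dim X_i$.

\begin{thm}\label{T:orient}
  The orbit closure $Z_M$ has a $\chi$-orientation if and only if
  \begin{equation}\label{E:criterion}
    \chi(X)\equiv\varepsilon_M(X)\pmod 2
    \qquad\text{for all }X\in\Sigma(M) \,.
  \end{equation}
  The orientation is then unique up to a scalar, so $[Z_M]$ is well
  defined up to sign.  For $k=\R$, condition \eqref{E:criterion} holds
  if and only if the real line bundle $\det\cN\otimes L_\chi$ on
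  $Z_M^\circ(\R)$ has a $G(\R)$-invariant orientation.
\end{thm}

For example, let $Q$ have a single arrow, and let $M$ be a nonzero
matrix with kernel of dimension $i>0$ and cokernel of dimension $j>0$.
The values of $\varepsilon_M$ on $(k\to0)$, $(0\to k)$, and $(k\to k)$
are $-j$, $i$, and $0$.  Hence $Z_M$ has a $\chi$-orientation for some
$\chi$ exactly when $i\equiv j\pmod2$.

\subsection{Statement of the formula}

Assume that $e=2n$ is even.  The quiver polynomial $Q_N$ of a
representation $N$ of dimension vector $n$ is a symmetric polynomial
in Chern roots $y^i_j$, and we regard it as an element of $R$.  We call
$M$ a {\em double\/} if $M\cong N\oplus N$ for some $N$.  This is our
main result.

\begin{thm}\label{T:main}
  Let $M$ have even dimension vector.
  \begin{enumerate}
  \item If $M\cong N\oplus N$, then $Z_M$ has a $\chi$-orientation if
    and only if all $\chi_i$ are even.  For a suitable choice of
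    orientation we have
    \[ [Z_M]=Q_N(x^2) \,. \]
  \item If $M$ is not a double, then $[Z_M]=0$ for every $\chi$ and
    every $\chi$-orientation.
  \end{enumerate}
\end{thm}

Every formula for quiver polynomials now gives a formula for oriented
classes.  In type $A$, for instance, Buch and Rim\'anyi proved that
$Q_N$ is a sum of products of double Schubert polynomials, with one
term for each minimal lace diagram of $N$ \cite{BR}.  The class
$[Z_{N\oplus N}]$ is this sum with all variables squared.

The fundamental class is only the first obstruction to avoiding a
degeneracy locus.  The next theorem finds all of them.

\begin{thm}\label{T:support}
  Let $e=2n$, and let $Y\subset V$ be closed and $G$-stable.  Let $V'$
  be the space of complex representations of dimension vector $n$, let
  $G'=\prod_i\GL_{n_i}(\C)$, and let $Y'\subset V'$ be the union of the
  orbits of those $N$ for which $N\oplus N$ lies in $Y$.  A class
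  $e_\chi f(x^2)\in H^*_G(V;L_\chi)$ vanishes on $V\smallsetminus Y$ if
  and only if $f\in R=H^*_{G'}(V';\Lambda)$ vanishes on every orbit in
  $V'\smallsetminus Y'$.
\end{thm}

\subsection{Integral classes and degeneracy loci}

Theorem~\ref{T:main} also determines the finer classes.  A Chow--Witt
class on a product of Grassmannians is determined by its images in the
Chow ring and in Witt cohomology \cite{Wendt,HMW}.  The Chow--Witt
class of an oriented $Z_M$ is therefore the unique class whose Chow
part is $Q_M$ and whose Witt part is given by Theorem~\ref{T:main}.

Similarly, all torsion in the twisted integral cohomology of $BG(\R)$
has order two, by \cite{Cadek} and the K\"unneth formula.  The integral
class of $Z_M(\R)$ is thus determined by Theorem~\ref{T:main} and by
its reduction modulo $2$, which is $Q_M$ evaluated on Stiefel--Whitney
classes \cite{BH}.

Now let $B$ be a manifold with real vector bundles of ranks $e_i$, and
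with a bundle map for each arrow of $Q$.  If these maps are transverse
to all orbits, then the points of $B$ where they lie in $Z_M$ form a
cycle, twisted by $L_\chi$, whose class is the pullback of the integral
class of $Z_M(\R)$.  For $M=N\oplus N$ its rational class is $Q_N$
evaluated on the Pontryagin classes of the bundles.  If $B$ is compact
and oriented of dimension $4d(N)$, the absolute value of this
Pontryagin number is a lower bound for the number of points of the
locus.

\subsection{The determinant of the normal bundle}

We now prove Theorem~\ref{T:orient}, so $e$ is again arbitrary.  Put
$M_0=M$, and let $M_1,\dots,M_s$ represent the orbits of codimension
one in $Z_M$.  All of these points lie in $Z_M^\circ$.  Let $K$ be an
equivariant line bundle on $Z_M^\circ$.  If $M_j=\bigoplus X\otimes
U_X$, then $\Aut(M_j)$ acts on the fiber of $K$ at $M_j$ through a
character $\prod_X\det(U_X)^{c_X}$.  We call $c_X$ the {\em exponent\/}
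of $K$ at $(M_j,X)$.  It is defined for each indecomposable summand $X$
of $M_j$.  The exponent of $L_\chi$ is $\chi(X)$.

\begin{lemma}\label{L:exponent}
  For $1\leq j\leq s$, there are distinct summands $A_j$ and $B_j$ of
  $M_j$, each of multiplicity one, such that $\Aut(M_j)$ acts on the
  normal line to the orbit of $M_j$ in $Z_M$ as on
  $\Hom(U_{A_j},U_{B_j})$.  For $0\leq j\leq s$, the exponent of
  $\det\cN$ at $(M_j,X)$ is $\varepsilon_M(X)$.
\end{lemma}
\begin{proof}
  By \eqref{E:normal}, the determinant of $\Ext(M_j,M_j)$ has exponents
  $\varepsilon_{M_j}(X)$.  This settles the case $j=0$.

  Let $j\geq1$ and put $M'=M_j$.  Since $Z_M$ is smooth at $M'$, its
  tangent space maps onto a line $\ell\subset\Ext(M',M')$, which is
  stable under $\prod_X\GL(U_X)$.  The modules $\Hom(U_X,U_Y)$ with
  $X\neq Y$ are irreducible and pairwise non-isomorphic, and
  $\Ext(X,X)=0$.  It follows that $\ell\subset
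  \Ext(A,B)\otimes\Hom(U_A,U_B)$ for two distinct summands $A$ and $B$
  of multiplicity one.  This proves the first claim.

  For any representation $X$ define
  \[ \begin{split}
    \delta(X)&=\dim\Ext(X,M')-\dim\Ext(X,M) \,,\\
    \delta'(X)&=\dim\Ext(M',X)-\dim\Ext(M,X) \,.
  \end{split} \]
  These numbers are additive in $X$, non-negative by semicontinuity,
  and unchanged if $\Ext$ is replaced with $\Hom$.

  We claim that $\delta(A)>0$.  The spaces $\Hom(A,M'')$, for
  $M''\in Z_M$, are the kernels of a map of trivial bundles on $Z_M$.
  If $\delta(A)=0$, then this map has constant rank near $M'$, so the
  inclusion $\iota:A\to M'$ extends to a local family of homomorphisms
  $A\to M''$.  Differentiate this family along a tangent vector that
  represents a generator $\xi$ of $\ell$.  The result says that
  $\xi\circ\iota=0$ in $\Ext(A,M')$, which is false because $\xi$ is a
  nonzero element of $\Ext(A,B)$.  This proves the claim.  The dual
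  argument, applied to the projection $M'\to B$, shows that
  $\delta'(B)>0$.

  On the other hand we have
  \[ 1=d(M')-d(M)=\delta(M')+\delta'(M)=\delta'(M')+\delta(M) \,. \]
  On the indecomposable summands of $M'$, the functions $\delta$ and
  $\delta'$ must therefore be the indicator functions of $A$ and $B$,
  respectively.  So $\ell$ has exponents $\delta'(X)-\delta(X)$.  The
  fiber of $\cN$ at $M'$ is $\Ext(M',M')/\ell$, and its determinant has
  exponents $\varepsilon_{M'}(X)-\delta'(X)+\delta(X)=\varepsilon_M(X)$.
\end{proof}

\begin{lemma}\label{L:pic}
  An equivariant line bundle $K$ on $Z_M^\circ$ is trivial if and only
  if all its exponents are zero.  It is a square if and only if all its
  exponents are even.
\end{lemma}
\begin{proof}
  Both conditions are clearly necessary.  Let $D_j\subset Z_M^\circ$ be
  the closure of the orbit of $M_j$, for $1\leq j\leq s$.  If the
  exponents of $K$ at $M_0$ vanish, then $K$ has a nonzero invariant
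  section on the open orbit, so $K\cong\cO(\sum a_jD_j)$ for some
  integers $a_j$.  By Lemma~\ref{L:exponent}, the exponent of this
  bundle at $(M_j,B_j)$ is $a_j$.  This proves the first statement.

  Suppose that all exponents of $K$ are even.  Every character of
  $\Aut(M)$ defines an equivariant line bundle on the open orbit, and
  this bundle extends to the smooth variety $Z_M^\circ$.  We can
  therefore choose $K'$ such that $K\otimes(K')^{-2}$ has exponents
  zero at $M_0$.  Then $K\otimes(K')^{-2}\cong\cO(\sum a_jD_j)$, and
  each $a_j$ is even because it is an exponent of this bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:orient}]
  By Lemma~\ref{L:exponent}, the exponents of $\det\cN\otimes
  L_\chi^{-1}$ are the numbers $\varepsilon_M(X)-\chi(X)$ for
  $X\in\Sigma(M)$.  Lemma~\ref{L:pic} shows that this bundle has a
  square root exactly when \eqref{E:criterion} holds, and that the
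  square root is unique.  Invariant functions on $Z_M^\circ$ are
  constant, so the isomorphism in an orientation is unique up to a
  scalar $c$.  Rescaling it by $c$ multiplies $[Z_M]$ by the
  corresponding sign.

  Let $k=\R$.  The square of a real line bundle has a canonical
  orientation, so \eqref{E:criterion} implies the last condition of the
  theorem.  If \eqref{E:criterion} fails for a summand $X$ of $M_j$,
  then an element of $\GL(U_X)$ with negative determinant fixes $M_j$
  and reverses the orientation of the fiber of $\det\cN\otimes L_\chi$.
\end{proof}

\begin{cor}\label{C:gorenstein}
  Let $Q$ have type $A$ or $D$.  Then $Z_M$ is Gorenstein if and only
  if there exists $\chi\in\Z^{Q_0}$ such that $\chi(X)=\varepsilon_M(X)$
  for all $X\in\Sigma(M)$.
\end{cor}
\begin{proof}
  Bobi\'nski and Zwara have shown that $Z_M$ is normal and
  Cohen--Macaulay in these types \cite{BZ1,BZ2}.  Its dualizing sheaf
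  is then the reflexive extension of $\det\cN$, up to a character of
  $G$.  Since $Q$ is a tree, some central one-parameter subgroup of $G$
  acts on $V$ by scalar multiplication.  By the graded Nakayama lemma,
  the dualizing sheaf is invertible if and only if it is generated by a
  semi-invariant section, that is, if and only if $\det\cN\cong L_\chi$
  for some $\chi$.  Now apply Lemmas~\ref{L:exponent} and~\ref{L:pic}.
\end{proof}

\section{Proof of the main theorem}
\label{S:proof}

\subsection{Interpolation with arbitrary coefficients}

Throughout this section $e=2n$ is even.  Let $N=N_1\oplus\dots\oplus
N_r$ be a representation of dimension vector $n$, with each $N_p$
indecomposable, and choose bases adapted to this decomposition.  Define
\[ \phi_N:R\to\Lambda[t_1,\dots,t_r] \]
by sending $y^i_j$ to $t_p$ when the $j$th basis vector at the vertex
$i$ belongs to $N_p$.  Let $R_N\subset\Lambda[t_1,\dots,t_r]$ be the
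ring of polynomials that are symmetric in the variables of isomorphic
summands, and set
\[ \euler(N)=\prod_{p\neq q}(t_p-t_q)^{\dim\Ext(N_q,N_p)} \,. \]

Let $V'$ and $G'$ be as in Theorem~\ref{T:support}, and use singular
cohomology with coefficients in the ring $\Lambda$.  Then $R_N$ is the
$G'$-equivariant cohomology ring of the complex orbit of $N$, the map
$\phi_N$ is restriction to this orbit, and by \eqref{E:normal} the
Euler class of its normal bundle is $\euler(N)$.  In particular
\begin{equation}\label{E:quiverpoly}
  \phi_N(Q_N)=\euler(N) \,,\qquad
  \phi_{N'}(Q_N)=0\ \text{ if $N'\not\cong N$ and $d(N')\leq d(N)$.}
\end{equation}

The next proposition is the interpolation principle of
\cite{FR-quiver}, which rests on an argument of Atiyah and Bott
\cite{AB}.  We include the proof because $\Lambda=W(k)$ may have
torsion and zero-divisors.

\begin{prop}\label{P:interp}
  Let $f\in R$ be homogeneous of degree $m$ in the variables $y^i_j$.
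  \begin{enumerate}
  \item If $\phi_N(f)=0$ for all $N$ with $d(N)\leq m$, then $f=0$.
  \item If $\phi_{N'}(f)=0$ for all $N'$ with $d(N')<d(N)$, then
    $\phi_N(f)\in\euler(N)\,R_N$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $\Omega_c\subset V'$ be the union of the orbits of codimension
  less than $c$.  This set is open, and we have the exact Gysin sequence
  \[ \bigoplus_{d(N)=c}R_N\ \to\ H^*_{G'}(\Omega_{c+1};\Lambda)\ \to\
     H^*_{G'}(\Omega_c;\Lambda) \,. \]
  If $f$ vanishes on $\Omega_c$, then its restriction to $\Omega_{c+1}$
  is the image of a tuple $(h_N)$, and $\phi_N(f)=\euler(N)h_N$.  A
  difference of two variables is not a zero-divisor in a polynomial
  ring over any $\Lambda$.  If in addition $\phi_N(f)=0$ whenever
  $d(N)=c$, it follows that all $h_N$ are zero, so $f$ vanishes on
  $\Omega_{c+1}$.  Induction on $c$ proves (2).  It also proves (1),
  because restriction from $V'$ to $\Omega_{m+1}$ is injective on
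  $H^{2m}_{G'}$.
\end{proof}

\subsection{Euler classes of doubled orbits}

We return to the two theories of Section~\ref{S:theories}.

\begin{lemma}\label{L:euler}
  In $H^*(B\SL_2^2)$ we have $e(\Hom(F_1,F_2))=b_2^2-b_1^2$, up to sign.
\end{lemma}
\begin{proof}
  The representation $\Hom(F_1,F_2)$ extends to $\GL_2\times\GL_2$, and
  there its determinant is a square.  By (H3), its Euler class has the
  form $a_1b_1^2+a_2b_2^2$ with $a_1,a_2\in\Lambda$.  On the second
  factor $\SL_2$ the representation becomes $F_2\oplus F_2$, so $a_2$
  is a sign.  On the diagonal $\SL_2$ it has a nonzero invariant
  vector, so $a_1+a_2=0$.
\end{proof}

Identify $E_i$ with $k^{n_i}\otimes k^2$.  For $N=N_1\oplus\dots\oplus
N_r$ as above, the point
\[ N\otimes k^2=(N_1\otimes F_1)\oplus\dots\oplus(N_r\otimes F_r)\in V \]
is isomorphic to $N\oplus N$, and it is fixed by the subgroup
$\SL_2^r\subset T$.  Restriction to this point gives a map
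$\psi_N:H^*_G(V;L_\chi)\to\Lambda[b_1,\dots,b_r]$.  It sends $x^i_j$ to
$b_p$ whenever $\phi_N$ sends $y^i_j$ to $t_p$.  Hence
\begin{equation}\label{E:psi}
  \psi_N\big(e_\chi f(x^2)\big)=\psi_N(e_\chi)\cdot\phi_N(f)(b^2) \,.
\end{equation}
The factor $\psi_N(e_\chi)$ is a monomial, so \eqref{E:psi} vanishes if
and only if $\phi_N(f)=0$.

The normal space to the orbit at $N\otimes k^2$ is
$\bigoplus_{p\neq q}\Ext(N_q,N_p)\otimes\Hom(F_q,F_p)$.
Lemma~\ref{L:euler} therefore gives the following.

\begin{cor}\label{C:euler}
  The $\SL_2^r$-equivariant Euler class of the normal space to the
  orbit at $N\otimes k^2$ is $\euler(N)(b^2)$, up to sign.
\end{cor}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Fix a $\chi$-orientation of $Z_M$.  By (H3) we can write
  $[Z_M]=e_\chi f(x^2)$, where $f\in R$ is either zero or homogeneous
  of a degree $m$ satisfying
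  \[ 4m+\deg e_\chi=d(M) \,. \]
  Let $N'$ have dimension vector $n$, and suppose that $4d(N')\leq
  d(M)$ and $N'\oplus N'\not\cong M$.  The orbit of $N'\oplus N'$ has
  codimension $4d(N')$, while every orbit in the boundary of $Z_M$ has
  codimension greater than $d(M)$.  So $N'\otimes k^2\notin Z_M$.  The
  class $[Z_M]$ vanishes outside $Z_M$, and \eqref{E:psi} yields
  \begin{equation}\label{E:vanish}
    \phi_{N'}(f)=0\qquad
    \text{if $4d(N')\leq d(M)$ and $N'\oplus N'\not\cong M$.}
  \end{equation}
  If $M$ is not a double, then \eqref{E:vanish} covers every $N'$ with
  $d(N')\leq m$, and $f=0$ by Proposition~\ref{P:interp}.  This proves
  (2).

  Now let $M\cong N\oplus N$.  All values of $\varepsilon_M$ are even,
  so Theorem~\ref{T:orient} provides a $\chi$-orientation when $\chi$
  is even.  For any $\chi$ and any $\chi$-orientation, (H2) and
  Corollary~\ref{C:euler} show that
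  \begin{equation}\label{E:principal}
    \psi_N([Z_M])=\sigma\,\euler(N)(b^2)
  \end{equation}
  for some sign $\sigma$.  In particular $f\neq0$.  If some $\chi_i$
  were odd, we would have $m<d(N)$, and \eqref{E:vanish} together with
  Proposition~\ref{P:interp} would force $f=0$.  So $\chi$ is even,
  $e_\chi=1$, and $m=d(N)$.  Rescale the orientation to make
  $\sigma=1$.  By \eqref{E:quiverpoly}, \eqref{E:vanish}, and
  \eqref{E:principal}, we then have $\phi_{N'}(f-Q_N)=0$ for every $N'$
  with $d(N')\leq m$.  Proposition~\ref{P:interp} gives $f=Q_N$.
\end{proof}

\subsection{Classes with given support}

For Theorem~\ref{T:support} we need Reineke's resolution of an orbit
closure \cite{Reineke}, in the following form.  Let $M=\bigoplus
X\otimes U_X$.  There is a product $P$ of partial flag varieties of the
spaces $E_i$, and a homogeneous subbundle $\wt Z\subset P\times V$,
such that the projection $\pi:\wt Z\to V$ has image $Z_M$ and is an
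isomorphism over the orbit of $M$.  The tautological subquotients
$\cG_{X,i}$ of $E_i$ are indexed by the summands $X$ of $M$, and the
fiber of $\cG_{X,i}$ at the point $\pi^{-1}(M)$ is $X_i\otimes U_X$.
The subbundle $\wt Z$ consists of the representations that respect the
flags.  Thus both $(P\times V)/\wt Z$ and the tangent bundle of $P$ are
filtered with quotients of the form $\Hom(\cG_{X,i},\cG_{X',i'})$.

\begin{lemma}\label{L:lift}
  For every $N$ and every $h\in R_N$, there exists $f\in R$ such that
  $\phi_N(f)=\euler(N)h$ and the class $f(x^2)$ vanishes outside
  $Z_{N\oplus N}$.
\end{lemma}
\begin{proof}
  Take the resolution for $M=N\otimes k^2$.  Each $\cG_{X,i}$ has even
  rank, so each bundle $\Hom(\cG_{X,i},\cG_{X',i'})$ has a square as
  its determinant.  Hence $\omega_{\wt Z/V}$ is a square, and there is
  a pushforward $\pi_*:H^*_G(\wt Z)\to H^*_G(V)$.

  The dimension vector of an indecomposable $X$ is a root, so its
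  entries are coprime.  Choose integers $a_i$ with $\sum_ia_i\dim
  X_i=1$.  The restriction of $\prod_ip(\cG_{X,i})^{a_i}$ to the
  $\SL_2^r$-fixed point $\pi^{-1}(M)$ is $\prod_{N_p\cong X}(1+b_p^2)$.
  The homogeneous components of these products generate $R_N$, when
  $t_p$ is identified with $b_p^2$.  So there is a class $a\in
  H^*_G(\wt Z)$ that restricts to $h(b^2)$.

  The class $\pi_*a$ vanishes outside $Z_M$.  Away from the boundary of
  $Z_M$ the map $\pi$ is a closed embedding, so (H2) and
  Corollary~\ref{C:euler} show that $\psi_N(\pi_*a)$ equals
  $\euler(N)(b^2)\,h(b^2)$ up to sign.  We define $f(x^2)$ to be
  $\pi_*a$ divided by this sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:support}]
  If $e_\chi f(x^2)$ vanishes on $V\smallsetminus Y$, then
  \eqref{E:psi} shows that $\phi_N(f)=0$ for all $N\notin Y'$.

  For the converse we may assume that $f$ is homogeneous, and it is
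  enough to show that $f(x^2)$ vanishes on $V\smallsetminus Y$.  List
  the orbits in $V'$ in order of weakly increasing codimension.  If
  $f\neq0$, then by Proposition~\ref{P:interp} there is a first $N$
  with $\phi_N(f)\neq0$, and $\phi_N(f)=\euler(N)h$ for some $h\in
  R_N$.  By hypothesis $N\in Y'$, so $Z_{N\oplus N}\subset Y$.  Let
  $f'$ be given by Lemma~\ref{L:lift}; we may take it homogeneous of
  the same degree as $f$.  The class $f'(x^2)$ vanishes on
  $V\smallsetminus Y$.  Moreover $\phi_{N'}(f')=0$ whenever $N'\oplus
  N'\notin Z_{N\oplus N}$, which includes all $N'\notin Y'$ and all
  $N'$ preceding $N$.  So $f-f'$ again satisfies the hypothesis, and it
  vanishes on $N$ and on all earlier orbits.  After finitely many such
  subtractions we reach zero.
\end{proof}

\begin{remark}\label{R:odd}
  Part (2) of Theorem~\ref{T:main} fails for odd dimension vectors.
  Let $Q$ have type $D_4$, with three lines mapping to a plane $E_0$.
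  The locus where the first two maps vanish is the closure of an orbit
  whose summands all have multiplicity one.  Its class restricts to a
  sign times $b^2$ on $\SL(E_0)$, so it is not zero.  We do not know a
  formula that covers all odd dimension vectors.
\end{remark}

\section{Real subrepresentations for arbitrary quivers}
\label{S:wild}

In this section $Q$ is any quiver.  For dimension vectors
$\beta\leq\alpha$, write $\beta\hookrightarrow\alpha$ if every complex
representation of dimension $\alpha$ has a subrepresentation of
dimension $\beta$.  Schofield proved that this holds if and only if
$\langle\beta',\alpha-\beta\rangle\geq0$ for all
$\beta'\hookrightarrow\beta$, where $\langle\ ,\ \rangle$ is the Euler
form of $Q$ \cite[Thms.~3.3 and 5.4]{Schofield}.  Real representations
can have fewer subrepresentations, as a rotation of the plane shows.
For even dimension vectors the two problems have the same answer.  The
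corresponding lower bounds for doubled real Schubert problems are due
to Feh\'er and Matszangosz \cite{FM}.

\begin{thm}\label{T:wild}
  The following conditions are equivalent.
  \begin{enumerate}
  \item $\beta\hookrightarrow\alpha$.
  \item Every real representation of dimension $2\alpha$ has a real
    subrepresentation of dimension $2\beta$.
  \item $2\beta\hookrightarrow2\alpha$.
  \end{enumerate}
  If a general complex representation of dimension $\alpha$ has a
  finite number $\nu>0$ of subrepresentations of dimension $\beta$,
  then a general real representation of dimension $2\alpha$ has at
  least $\nu$ real subrepresentations of dimension $2\beta$.
\end{thm}
\begin{proof}
  Let $P=\prod_i\Gr(\beta_i,\C^{\alpha_i})$ and
  $P_\R=\prod_i\Gr(2\beta_i,\R^{2\alpha_i})$.  On either space, let
  $\mathcal S_i$ and $\mathcal Q_i$ be the tautological subbundles and
  quotient bundles, and let $\mathcal H=\bigoplus_a\Hom(\mathcal
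  S_{t(a)},\mathcal Q_{h(a)})$.  A representation defines a section of
  $\mathcal H$ whose zeros are its subrepresentations.  There is a
  classical ring isomorphism $\kappa:H^*(P;\Q)\to H^*(P_\R;\Q)$ that
  sends the Chern classes of the tautological bundles to their
  Pontryagin classes.  By Lemma~\ref{L:euler} and (H3) we have
  $e(\mathcal H)=\pm\kappa(c_{\mathrm{top}}(\mathcal H))$.

  Assume (1).  The sections defined by representations generate
  $\mathcal H$ on $P$, so a general one has a nonempty smooth zero
  locus of the expected dimension.  Hence $c_{\mathrm{top}}(\mathcal
  H)\neq0$.  It follows that $e(\mathcal H)\neq0$ on $P_\R$, which
  gives (2).  The complex representations having a subrepresentation of
  dimension $2\beta$ form a Zariski closed set, and the real
  representations are Zariski dense, so (2) implies (3).  Finally
  assume (3), and let $\beta'\hookrightarrow\beta$.  The implications
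  already proved give $2\beta'\hookrightarrow2\beta$, so
  $\langle2\beta',2\alpha-2\beta\rangle\geq0$ by Schofield's theorem.
  The same theorem now gives (1).

  In the situation of the last statement, $c_{\mathrm{top}}(\mathcal
  H)$ is $\nu$ times the class of a point of $P$.  A point of $P$ or of
  $P_\R$ is the transverse zero locus of a section of
  $\bigoplus_i\Hom(\mathcal S_i,C_i)$, where $C_i$ is a trivial bundle
  of the same rank as $\mathcal Q_i$.  By Lemma~\ref{L:euler} again,
  $\kappa$ sends the class of a point to the class of a point of the
  orientable manifold $P_\R$, up to sign.  So $\mathcal H$ has Euler
  number $\pm\nu$ on $P_\R$.  A general real representation defines a
  transverse section, which must have at least $\nu$ zeros.
\end{proof}

\end{document}
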